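\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\cas}{cas}

\title{SPDEs with additive fractional noise: a short proof of\\ continuity in law in the Hurst index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giordano, Jolis and Quer-Sardanyons proved that the solutions of the stochastic wave and heat equations on the line, with Lipschitz drift and additive noise that is white in time and fractional in space, depend continuously in law on the Hurst index $H\in(0,1)$. We give a short, self-contained proof, common to both equations, which rests on one Gaussian estimate and one contraction. It needs no tightness argument, no identification of the limit and no truncation of the drift. It also removes the H\"older assumption on the initial data and shows that the dependence on $H$ is locally Lipschitz.
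\end{abstract}

\noindent MSC 2020: 60B10; 60G60; 60H15

\smallskip

\noindent Keywords: stochastic wave equation; stochastic heat equation; fractional noise; weak convergence; coupling

\section{Introduction}

Fix $T>0$, set $S:=[0,T]\times\R$, and let $b:\R\to\R$ be globally Lipschitz with constant $L$. The two equations studied in this note are
\begin{equation}\tag{SWE}\label{swe}
\frac{\partial^2u^H}{\partial t^2}=\frac{\partial^2u^H}{\partial x^2}+b(u^H)+\dot W^H,
\qquad u^H(0,\cdot)=u_0,\quad \frac{\partial u^H}{\partial t}(0,\cdot)=v_0,
\end{equation}
and
\begin{equation}\tag{SHE}\label{she}
\frac{\partial u^H}{\partial t}=\frac12\frac{\partial^2u^H}{\partial x^2}+b(u^H)+\dot W^H,
\qquad u^H(0,\cdot)=u_0,
\end{equation}
posed on $S$ with deterministic initial data. For $H\in(0,1)$, the noise $W^H$ is the centered Gaussian family with covariance
\begin{equation}\label{cov}
\E\big[W^H(\varphi)W^H(\psi)\big]=\int_0^\infty\!\!\int_\R
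\F\varphi(t,\cdot)(\xi)\,\overline{\F\psi(t,\cdot)(\xi)}\,\rho_H(\xi)^2\,d\xi\,dt,
\end{equation}
where $\F$ is the spatial Fourier transform and
\[
\rho_H(\xi):=\sqrt{c_H}\,|\xi|^{\frac12-H},\qquad c_H:=\frac{\Gamma(2H+1)\sin(\pi H)}{2\pi}.
\]
As in \cite[Sec.~1]{GJQ}, $W^H$ is first defined on test functions, and the Wiener integral is its isometric extension to functions $\varphi$ for which the right-hand side of \eqref{cov} with $\psi=\varphi$ is finite.

The fundamental solutions, and the solutions of the homogeneous equations, are
\begin{align*}
G_t(x)&=\tfrac12 1_{\{|x|<t\}}, &
I_0(t,x)&=\frac{u_0(x+t)+u_0(x-t)}2+\frac12\int_{x-t}^{x+t}v_0(y)\,dy &&\text{(wave)},\\
G_t(x)&=\frac{e^{-x^2/(2t)}}{\sqrt{2\pi t}}, &
I_0(t,x)&=\int_\R G_1(y)\,u_0(x+\sqrt t\,y)\,dy &&\text{(heat)}.
\end{align*}
We write
\[
Z^H(t,x):=\int_0^t\!\!\int_\R G_{t-s}(x-y)\,W^H(ds,dy),\qquad
(G*z)(t,x):=\int_0^t\!\!\int_\R G_s(y)\,z(t-s,x-y)\,dy\,ds.
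\]
A \emph{mild solution} is a jointly measurable field $u^H$, adapted to the completed filtration of $W^H$, such that for every $(t,x)\in S$
\begin{equation}\label{mild}
u^H(t,x)=I_0(t,x)+Z^H(t,x)+\big(G*b(u^H)\big)(t,x)\quad\text{a.s.}
\end{equation}
The space $C(S)$ carries the topology of uniform convergence on compact sets.

Our aim is a simple proof of the main theorem of Giordano, Jolis and Quer-Sardanyons \cite[Thm.~4.1]{GJQ}: \emph{if $H_n\to H_0\in(0,1)$ and the initial data are bounded and $\alpha$-H\"older continuous for some $\alpha>H_0$, then $u^{H_n}\to u^{H_0}$ in law in $C(S)$.} Theorem~\ref{main} below gives this conclusion without the H\"older condition, and with a rate.

The proof in \cite{GJQ} first shows that the fields $Z^{H_n}$ are tight and that their covariances converge. It then distinguishes three cases. For the wave equation, and for the heat equation with bounded drift, two different Gr\"onwall-type lemmas show that $u^H$ is the image of $I_0+Z^H$ under a continuous operator on $C(S)$. For the heat equation with general drift, this operator is not defined on all of $C(S)$. In that case the authors prove uniform moment and increment bounds for $u^H$, deduce tightness, and identify the limit by truncating $b$. Jolis, Ortiz-Latorre and Quer-Sardanyons \cite{JOQ} extend the theorem to general spectral measures and higher dimensions, which we do not consider, by the same scheme and with the same three cases. For multiplicative noise, see \cite{BL,Bezdek,GJQ2,Tao}. For quantitative dependence on $H$ in stochastic ordinary differential equations, see \cite{HR,RT}.

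We keep the solution operator of \cite{GJQ}, but let it act on the Banach space
\[
\X:=\Big\{z\in C(S):\ \|z\|:=\sup_{(t,x)\in S}e^{-|x|}|z(t,x)|<\infty\Big\}.
\]
On $\X$ it exists and is Lipschitz, for both equations and every Lipschitz drift, by the contraction principle. Next, we realize $Z^H$ in law as a \emph{linear} function of $\rho_H$. The estimate which shows that $Z^H$ has paths in $\X$ can then be applied to $\rho_H-\rho_{H'}$, and it bounds the distance in $\X$ between two stochastic convolutions. Thus the two estimates that construct a continuous solution also prove the convergence. No increment of $u^H$ is ever estimated.

The ingredients have earlier sources. The closest is Salins \cite{Salins}, who proves well-posedness of a heat equation with one-sided Lipschitz drift by combining a Lipschitz solution map on polynomially weighted spaces with a weighted Kolmogorov estimate. Exponential weights in space are classical \cite{Iwata,Shiga}, and the exponential weight in time is Bielecki's device \cite{Bielecki}. All the noises $W^H$ are built from a single white noise in \cite[Sec.~2.2]{GJQ2}, where this identifies the limit and tightness is proved separately. We use a real form of that spectral representation, based on Hartley's kernel. The integrability condition \eqref{N} is the usual one for path regularity \cite{SS}. The contribution of this note is to combine these ideas so that the compactness arguments and the case distinction become unnecessary. The main outside tools are Banach's fixed point theorem and Kolmogorov's continuity criterion.

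Section~\ref{sec:lin} treats the stochastic convolution, Section~\ref{sec:ex} constructs the solution, and Section~\ref{sec:conv} contains the main theorem. Constants $C$ may change from line to line. They depend only on $T$, $L$, and the exponent $\theta$ or interval $K$ under consideration. We equip $C(S)$ and $\X$ with the $\sigma$-fields generated by the evaluations $z\mapsto z(t,x)$. On $C(S)$ this is the Borel $\sigma$-field.

\section{Linear additive case: a coupling}\label{sec:lin}

Put $g_t:=0$ for $t\le0$, and for $t>0$ let
\[
g_t(\xi):=\F G_t(\xi)=\frac{\sin(t\xi)}{\xi}\quad\text{(wave)},\qquad
g_t(\xi):=\F G_t(\xi)=e^{-t\xi^2/2}\quad\text{(heat)}.
\]
With $\cas a:=\cos a+\sin a=\sqrt2\sin(a+\frac\pi4)$, define
\[
k_p(s,\xi):=g_{t-s}(\xi)\cas(\xi x),\qquad p=(t,x)\in S.
\]

\begin{lemma}\label{kernel}
For all $\theta\in(0,1)$, $p,p'\in S$ and $\xi\neq0$,
\[
D:=\int_0^T|k_p(s,\xi)-k_{p'}(s,\xi)|^2\,ds\le C\,|p-p'|^\theta\,(1+\xi^2)^{\theta-1}.
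\]
\end{lemma}

\begin{proof}
Since $D=D^\theta D^{1-\theta}$, it suffices to show that $D\le C(1+\xi^2)^{-1}$ and $D\le C|p-p'|$. The first bound follows from
\begin{equation}\label{gL2}
\int_0^Tg_s(\xi)^2\,ds\le\frac{C}{1+\xi^2},
\end{equation}
which holds because the integral is at most $T\min(T^2,\xi^{-2})$ (wave) or $\min(T,\xi^{-2})$ (heat).

For the second bound we may move one coordinate at a time. If $p'=(t,x')$, then \eqref{gL2} and the inequality $|\cas a-\cas a'|^2\le4|a-a'|$ give
\[
D\le C\,\frac{|\xi|}{1+\xi^2}\,|x-x'|\le C|x-x'|.
\]
If $p'=(t+h,x)$ with $h>0$, then $D\le2\int_{-h}^t|g_{r+h}-g_r|^2dr$, where we omit $\xi$. For the wave equation, $r\mapsto g_r$ is $1$-Lipschitz on $\R$, so this integral is at most $Th^2\le T^2h$. For the heat equation, $g_r$ lies in $[0,1]$ and decreases for $r>0$, so the integral is at most
\[
h+\int_0^t(g_r-g_{r+h})\,dr\le h+\int_0^hg_r\,dr\le2h.\qedhere
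\]
\end{proof}

We use Kolmogorov's criterion in the following form.

\begin{lemma}\label{kolm}
Let $\theta\in(0,1)$ and $A\ge0$. Let $Y$ be a centered Gaussian field on $Q=[0,T]\times[0,1]$ with $Y(0,0)=0$ and $\E|Y(p)-Y(p')|^2\le A^2|p-p'|^\theta$ for all $p,p'\in Q$. Then $Y$ has a continuous modification, and $\E\sup_Q|Y|\le CA$.
\end{lemma}

\begin{proof}
Fix $q>4/\theta$. By Gaussianity, $\E|Y(p)-Y(p')|^q\le CA^q|p-p'|^{q\theta/2}$. The exponent $q\theta/2$ exceeds the dimension $2$, so $Y$ has a continuous modification \cite[Ch.~I, Thm.~2.1]{RY}. The bound comes from the usual chaining. Cut each side of $Q$ into $2^j$ equal parts, and let $M_j$ be the largest absolute increment of $Y$ between two vertices of the same cell. Bounding $M_j^q$ by a sum gives $\E M_j\le CA\,4^{j/q}2^{-j\theta/2}$. This is summable in $j$, and $\sup_Q|Y|\le\sum_{j\ge0}M_j$.
\end{proof}

Let $B$ be a real white noise on $[0,T]\times\R$. For a measurable function $f:\R\to\R$ such that
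\begin{equation}\label{N}
N_\theta(f):=\Big(\int_\R f(\xi)^2(1+\xi^2)^{\theta-1}d\xi\Big)^{1/2}<\infty
\end{equation}
for some $\theta\in(0,1)$, set
\[
V_f(p):=\int_0^T\!\!\int_\R k_p(s,\xi)f(\xi)\,B(ds,d\xi),\qquad p\in S.
\]
By \eqref{gL2}, this is a well-defined centered Gaussian field. It vanishes at $t=0$ and is linear in $f$.

\begin{lemma}\label{gauss}
The field $V_f$ has a modification with paths in $\X$, and $\E\|V_f\|\le CN_\theta(f)$. The same holds for any centered Gaussian field with the covariance of $V_f$.
\end{lemma}

\begin{proof}
By the Wiener isometry and Lemma~\ref{kernel},
\[
\E|V_f(p)-V_f(p')|^2\le CN_\theta(f)^2|p-p'|^\theta.
\]
Hence Lemma~\ref{kolm} applies, with the same constant, on each rectangle $Q_m=[0,T]\times[m,m+1]$, $m\in\mathbb Z$. The continuous modifications agree a.s.\ on the common edges, and
\[
\E\|V_f\|\le\sum_{m\in\mathbb Z}e^{1-|m|}\,\E\sup_{Q_m}|V_f|\le CN_\theta(f).
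\]
On the exceptional null set we put $V_f=0$. The argument used only Gaussianity and the covariance.
\end{proof}

From now on we work with these modifications, and we write $V^H:=V_{\rho_H}$.

\begin{theorem}\label{linear}
For every $H\in(0,1)$, the fields $Z^H$ and $V^H$ are well defined, have the same law on $\X$, and satisfy $\E\|Z^H\|=\E\|V^H\|<\infty$. For every compact interval $K\subset(0,1)$,
\begin{equation}\label{linrate}
\E\|V^H-V^{H'}\|\le C|H-H'|,\qquad H,H'\in K.
\end{equation}
\end{theorem}

\begin{proof}
Let $K=[H_-,H_+]$ and $\theta=H_-/2$. Since $H\mapsto\sqrt{c_H}$ is smooth on $(0,1)$, for $H\in K$ and $\xi\ne0$ we have
\[
|\rho_H(\xi)|+|\partial_H\rho_H(\xi)|\le CR(\xi),\qquad
R(\xi):=\big(1+\big|\log|\xi|\big|\big)\big(|\xi|^{\frac12-H_-}+|\xi|^{\frac12-H_+}\big).
\]
Up to logarithmic factors, $R(\xi)^2(1+\xi^2)^{\theta-1}$ is of order $|\xi|^{1-2H_+}$ at zero and $|\xi|^{-1-H_-}$ at infinity, so $N_\theta(R)<\infty$. Therefore $N_\theta(\rho_H)<\infty$, and both fields are well defined by \eqref{gL2}. The mean value theorem gives $N_\theta(\rho_H-\rho_{H'})\le C|H-H'|$. Since $V^H-V^{H'}=V_{\rho_H-\rho_{H'}}$ a.s., Lemma~\ref{gauss} yields \eqref{linrate}.

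The covariances of $Z^H$ and $V^H$ at the points $(t,x)$ and $(t',x')$ both have the form
\[
\int_0^T\!\!\int_\R g_{t-s}(\xi)\,g_{t'-s}(\xi)\,\rho_H(\xi)^2\,\chi(\xi)\,d\xi\,ds.
\]
For $Z^H$, formula \eqref{cov} gives $\chi(\xi)=e^{-i\xi(x-x')}$. For $V^H$,
\[
\chi(\xi)=\cas(\xi x)\cas(\xi x')=\cos(\xi(x-x'))+\sin(\xi(x+x')).
\]
These two functions have the same even part, and the other factors are even in $\xi$. So the covariances coincide, and the remaining assertions follow from Lemma~\ref{gauss}.
\end{proof}

\section{Quasi-linear additive case: the solution operator}\label{sec:ex}

The initial data are subject to the following condition.

\medskip
\noindent\textbf{Hypothesis A:} $u_0$ is bounded and continuous. For the wave equation, $v_0$ is bounded and measurable.
\medskip

By the formulas in the introduction, $I_0$ is then bounded and continuous, so $I_0\in\X$.

\begin{lemma}\label{operator}
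For every $\eta\in\X$, the equation $z=\eta+G*b(z)$ has a unique solution $z=F(\eta)$ in $\X$, and
\begin{equation}\label{lip}
\|F(\eta)-F(\eta')\|\le C\|\eta-\eta'\|,\qquad\eta,\eta'\in\X.
\end{equation}
Moreover, $\eta\mapsto F(\eta)(t,x)$ is measurable with respect to the $\sigma$-field $\mathcal B_t$ generated by the evaluations at times $s\le t$.
\end{lemma}

\begin{proof}
The function $G_s(y)e^{|y|}$ is integrable on $S$, since its integral in $y$ equals $e^s-1$ (wave) or is at most $2e^{s/2}$ (heat). For $z\in\X$, the integrand defining $(G*z)(t,x)$ is bounded by $\|z\|e^{|x|}G_s(y)e^{|y|}$. So $G*z$ has finite norm, and it is continuous by dominated convergence. As $|b(z)|\le|b(0)|+L|z|$, the map $\Phi_\eta(z):=\eta+G*b(z)$ sends $\X$ into itself.

By dominated convergence again, we can choose $\lambda>0$ such that
\begin{equation}\label{lambda}
L\int_0^T\!\!\int_\R G_s(y)\,e^{|y|-\lambda s}\,dy\,ds\le\frac12.
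\end{equation}
The weight $w(t,x):=e^{\lambda t+|x|}$ satisfies $w(t-s,x-y)\le w(t,x)e^{|y|-\lambda s}$, and hence
\begin{equation}\label{weight}
L\,(G*w)\le\tfrac12\,w.
\end{equation}
Thus $\Phi_\eta$ is a $\frac12$-contraction for the equivalent norm $\|z\|_w:=\sup_S|z|/w$, and it has a unique fixed point $F(\eta)$. Subtracting two fixed point equations gives
\[
\|F(\eta)-F(\eta')\|_w\le\|\eta-\eta'\|_w+\tfrac12\|F(\eta)-F(\eta')\|_w,
\]
which proves \eqref{lip} with $C=2e^{\lambda T}$.

Finally, $F(\eta)$ is the limit of the iterates $z_0=\eta$, $z_{j+1}=\Phi_\eta(z_j)$. On $[0,t]\times\R$ they are continuous in $(s,y)$ and, by induction and Fubini's theorem, $\mathcal B_t$-measurable in $\eta$. Measurability passes to the limit.
\end{proof}

\begin{theorem}\label{exist}
Assume Hypothesis A and let $H\in(0,1)$. Then $u^H:=F(I_0+Z^H)$ is a mild solution with continuous paths. Up to modification, it is the only mild solution $u$ such that
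\begin{equation}\label{class}
\sup_{(t,x)\in S}e^{-|x|}\,\E|u(t,x)|<\infty.
\end{equation}
\end{theorem}

\begin{proof}
Since $Z^H$ is adapted, Lemma~\ref{operator} shows that $u^H$ is adapted and continuous and solves \eqref{mild}. It satisfies \eqref{class} because $\E\|u^H\|\le\|F(I_0)\|+C\,\E\|Z^H\|<\infty$. If $u$ is another solution satisfying \eqref{class}, then $M:=\sup_S\E|u-u^H|/w$ is finite. By \eqref{mild} and \eqref{weight},
\[
\E|u-u^H|\le ML\,(G*w)\le\tfrac12Mw\quad\text{on }S.
\]
Hence $M\le M/2$, that is, $M=0$.
\end{proof}

\begin{remark}\label{same}
The solutions considered in \cite{GJQ} are $L^2(\Omega)$-continuous and have moments bounded uniformly on $S$. They satisfy \eqref{class}, so they are modifications of the fields $u^H$ above. Although we do not need it, these two properties can also be read off our construction. Take the iterates $z_j$ for $\eta=I_0+Z^H$, fix $q\ge2$, and let $a_j:=\sup_Se^{-\lambda t}\|z_j(t,x)\|_{L^q(\Omega)}$. Then $a_0<\infty$, because $I_0$ is bounded and $Z^H$ is Gaussian with bounded variance. Minkowski's inequality and \eqref{lambda} give $a_{j+1}\le a_0+|b(0)|\int_SG+\frac12a_j$. By Fatou's lemma, $\sup_S\E|u^H|^q<\infty$ for every $q$. Path continuity and uniform integrability then give $L^2(\Omega)$-continuity.
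\end{remark}

\section{Quasi-linear additive case: convergence in law}\label{sec:conv}

Bounded H\"older continuous data satisfy Hypothesis A. In view of Remark~\ref{same}, the next theorem therefore contains \cite[Thm.~4.1]{GJQ}.

\begin{theorem}\label{main}
Assume Hypothesis A, let $b$ be globally Lipschitz, and let $u^H$ be the solution of \eqref{swe} or \eqref{she}. If $H_n\to H_0\in(0,1)$, then $u^{H_n}\to u^{H_0}$ in law in $C([0,T]\times\R)$.

More precisely, there are continuous fields $U^H$, $H\in(0,1)$, on a single probability space, such that $U^H$ has the law of $u^H$ and, for every compact interval $K\subset(0,1)$,
\begin{equation}\label{rate}
\E\Big[\sup_{(t,x)\in S}e^{-|x|}\,\big|U^H(t,x)-U^{H'}(t,x)\big|\Big]\le C\,|H-H'|,\qquad H,H'\in K.
\end{equation}
The constant depends only on $T$, $L$ and $K$.
\end{theorem}

\begin{proof}
Set $U^H:=F(I_0+V^H)$. Since $F$ is measurable and $V^H$ has the law of $Z^H$, the field $U^H$ has the law of $u^H=F(I_0+Z^H)$. By \eqref{lip} and \eqref{linrate},
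\[
\E\|U^H-U^{H'}\|\le C\,\E\|V^H-V^{H'}\|\le C|H-H'|,
\]
which is \eqref{rate}. On every compact subset of $S$, the supremum norm is bounded by a multiple of $\|\cdot\|$. Hence $U^{H_n}\to U^{H_0}$ in probability in $C(S)$, and therefore in law.
\end{proof}

\begin{remark}
The proofs of Theorems~\ref{exist} and~\ref{main} use Hypothesis A only through the fact that $I_0\in\X$. Both theorems thus hold for equation \eqref{mild} with an arbitrary $I_0\in\X$.
\end{remark}

\end{document}
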